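\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Octahedrality and the Daugavet property in $FBL{[E]}$]{A characterization of octahedrality and of the Daugavet property in free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on a Banach space $E$ for the free Banach lattice $FBL[E]$ to have an octahedral norm, and for it to have the Daugavet property. Let $\dim E\geq 2$. If $E$ is finite-dimensional, then $FBL[E]$ is octahedral exactly when $E$ has a one-dimensional $L$-summand. If $E=L_p(\mu)$ is infinite-dimensional and $p<\infty$, it is octahedral exactly when $p\leq 2$. If $E=C_0(L)$, it is octahedral exactly when $L$ has at most two isolated points. We show that $FBL[E]$ has the Daugavet property when $E$ is an $L_1$-space or an $L_1$-predual with the Daugavet property, and we construct a Daugavet space $E$ for which $FBL[E]$ is not even octahedral. This answers the three questions posed by Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca.
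\end{abstract}

\maketitle

\section{Introduction}

The free Banach lattice $FBL[E]$ over a Banach space $E$ was constructed by A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete \cite{ART}, extending the free Banach lattice over a set of B.~de Pagter and A.~W.~Wickstead \cite{dPW}. It contains $E$ isometrically, and every operator from $E$ into a Banach lattice extends to it as a lattice homomorphism of the same norm. The way in which it depends on $E$ can be delicate. For instance, for uncountable $\Gamma$, the space $FBL[\ell_p(\Gamma)]$ is weakly compactly generated when $2<p<\infty$, but not when $p\leq 2$ \cite{ART,ATV}.

The study of octahedrality in these lattices was started by S.~Dantas, G.~Mart\'inez-Cervantes, J.~D.~Rodr\'iguez Abell\'an and A.~Rueda Zoca \cite{DMRR}. They found two sufficient conditions for the norm of $FBL[E]$ to be octahedral. The first is that the Cunningham algebra of $E^{(\infty}$, the completed union of the even duals of $E$, is infinite-dimensional \cite[Theorem 3.1]{DMRR}. The second is that $E^*$ is almost square \cite[Theorem 4.1]{DMRR}. Both conditions exclude reflexive spaces, and the only non-octahedral example given there is the two-dimensional lattice $FBL[\R]$. They asked whether $FBL[E]$ is octahedral when $E$ is an $L_1$-predual with the Daugavet property, whether $FBL[E]$ can have the Daugavet property, and whether it is octahedral when $2\leq\dim E<\infty$ \cite[Questions 5.1, 5.3 and 5.4]{DMRR}. We know of no later progress on these questions.

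Here we replace the sufficient conditions by a necessary and sufficient one. Its starting point is that octahedrality of $FBL[E]$ is always witnessed by the modulus of a generator. Passing to the modulus allows one to cut a functional into two pieces which take opposite signs at the generator, and this produces reflexive examples such as $\ell_2$. The necessity of the condition gives non-octahedral examples such as $c_0$, $\ell_\infty$ and $\ell_p$ for $p>2$.

The paper is organized as follows. Section \ref{sect:notation} contains notation and three lemmas. In Section \ref{sect:main} we prove the main result, Theorem \ref{thm:main}, which characterizes both octahedrality and the Daugavet property of $FBL[E]$ in terms of finite families of functionals on $E$. In Section \ref{sect:finite} we determine the finite-dimensional spaces $E$ for which $FBL[E]$ is octahedral, and the spaces with the Radon--Nikod\'ym property for which it has the Daugavet property. In Section \ref{sect:Lp} we pass from the $L$-projections which generate the Cunningham algebra to $L^p$-projections, and we find a sharp threshold at $p=2$. Section \ref{sect:CK} deals with $L_1$-preduals, and contains a Daugavet space whose free Banach lattice is not octahedral. We close in Section \ref{sect:remarks} by showing that the norm of $FBL[E]$ is $2$-rough whenever $\dim E\geq2$, and with two questions.

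\section{Notation and Preliminary Results}\label{sect:notation}

All spaces are real. We write $B_E$ and $S_E$ for the closed unit ball and the unit sphere of $E$. A \emph{slice} of $B_E$ is a set $\{x\in B_E: x^*(x)>1-\alpha\}$ with $x^*\in S_{E^*}$ and $\alpha>0$.

The norm of a Banach space $X$ is \emph{octahedral} if, for all $f_1,\dots,f_k\in S_X$ and $\eps>0$, there is $g\in B_X$ with $\|f_i+g\|>2-\eps$ for every $i$ (see \cite[Proposition 2.1]{HLP}). The space $X$ has the \emph{Daugavet property} if $\|I+T\|=1+\|T\|$ for every rank-one operator $T$ on $X$. By \cite[Lemmas 2.2 and 2.8]{KSSW}, this holds if and only if $g$ above can be found in every slice of $B_X$, and it is enough to require this for $k=1$. The triangle inequality shows that, for $f,g\in B_X$ with $\|f+g\|>2-\eps$,
\begin{equation}\label{eq:convex}
\|sf+tg\|\geq s+t-\eps\max\{s,t\}\qquad(s,t\geq0).
\end{equation}

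Given a finite family $(x_j^*)$ in $E^*$, we call $\sum_j|x_j^*(x)|$ its \emph{value} at $x\in E$. The family is \emph{admissible} if its value at every $x$ is at most $\|x\|$ or, equivalently, if every signed sum $\sum_j\pm x_j^*$ lies in $B_{E^*}$. Put $\delta_x(x^*)=x^*(x)$. By \cite[Theorem 2.4]{ART}, $FBL[E]$ is the closure of the vector lattice of functions on $E^*$ generated by $\{\delta_x:x\in E\}$, under the norm
\[
\|f\|=\sup\Big\{\sum_j|f(x_j^*)|:(x_j^*)\text{ is admissible}\Big\}.
\]
Its elements are positively homogeneous and $w^*$-continuous on bounded sets. Those $f$ for which $f(x^*)$ depends only on the restriction of $x^*$ to some finite-dimensional subspace form a dense sublattice. If $\dim E=1$, then $FBL[E]$ is two-dimensional and is not octahedral. So \textbf{we assume throughout that $\dim E\geq2$}.

The first lemma is due to T.~Oikhberg; it is the dual form of his description of the unit ball of $FBL[E]$ in \cite[Section 2]{Oik}. We recall the argument.

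\begin{lem}\label{lem:dual}
If $\varphi\in FBL[E]^*$ is positive, then $\|\varphi\|=\sup_{x\in B_E}\varphi(|\delta_x|)$.
\end{lem}

\begin{proof}
Let $J$ be the canonical lattice homomorphism from $FBL[E]$ into the Banach lattice associated with the seminorm $f\mapsto\varphi(|f|)$. Then $\|J\|=\|\varphi\|$. By the universal property, $\|J\|$ is also the norm of the operator $x\mapsto J\delta_x$.
\end{proof}

As $\dim E\geq2$, a finite union of lines has empty interior in $E^*$. Hence any finite family in $E^*$ can be made nonzero and pairwise linearly independent by an arbitrarily small perturbation.

\begin{lem}\label{lem:bumps}
Let $y_1^*,\dots,y_m^*\in E^*$ be nonzero and pairwise linearly independent. There are pairwise disjoint $b_1,\dots,b_m\in FBL[E]_+$ with $b_l(y_l^*)=1$, and hence with $b_l(y_k^*)=0$ for $k\neq l$.
\end{lem}

\begin{proof}
The case $m=1$ is clear. Otherwise, for $k\ne l$ choose $z_{lk}=-z_{kl}\in E$ with $y_l^*(z_{lk})=1$ and $y_k^*(z_{lk})=-1$, and put $b_l=\bigwedge_{k\neq l}\delta_{z_{lk}}^+$.
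\end{proof}

The next lemma says that signs can be prescribed at almost no cost.

\begin{lem}\label{lem:signs}
Let $f_1,\dots,f_k,g_0,h\in FBL[E]$ with $|g_0|\leq h$, let $\varphi\in FBL[E]^*$ and let $\eps>0$. There is $g\in FBL[E]$ such that $|g|\leq h$, $|\varphi(g-g_0)|<\eps$ and
\[
\|f_i+g\|>\big\||f_i|+h\big\|-\eps\qquad(1\leq i\leq k).
\]
\end{lem}

\begin{proof}
For each $i$ choose a family $(x_{ij}^*)_j$ such that
\[
\sup_{x\in B_E}\sum_j|x_{ij}^*(x)|<1\quad\text{and}\quad\sum_j(|f_i|+h)(x_{ij}^*)>\big\||f_i|+h\big\|-\eps.
\]
Both conditions survive small perturbations. Fix an integer $N>2|\varphi|(h)/\eps$. We can then find nonzero, pairwise independent functionals $y_{ijl}^*$, with $1\leq l\leq N$, such that for all $i$ and $l$ the family $(y_{ijl}^*)_j$ satisfies the two conditions above.

Lemma \ref{lem:bumps} gives pairwise disjoint $b_{ijl}\geq0$ which take the value $h(y_{ijl}^*)$ at $y_{ijl}^*$ and vanish at the other chosen functionals. The elements $u_l=h\wedge\sum_{i,j}b_{ijl}$ are pairwise disjoint, so $\sum_lu_l\leq h$. Hence we may fix $l$ with $|\varphi|(u_l)<\eps/2$. Let $\sigma_{ij}\in\{-1,1\}$ be a sign of $f_i(y_{ijl}^*)$, and define
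\[
g=\Big(\Big(g_0+2\sum_{i,j}\sigma_{ij}b_{ijl}\Big)\wedge h\Big)\vee(-h).
\]
Then $|g|\leq h$ and $|g-g_0|\leq2u_l$, so $|\varphi(g-g_0)|<\eps$. Moreover, $g(y_{ijl}^*)=\sigma_{ij}h(y_{ijl}^*)$. Thus $|f_i+g|$ and $|f_i|+h$ agree on the admissible family $(y_{ijl}^*)_j$, which gives the last inequality.
\end{proof}

\section{Octahedral norms in free Banach lattices in terms\\ of the generating space}\label{sect:main}

We state the main theorem and its consequences for the classical spaces before turning to the proof. Let $(x_j^*)_{j=1}^n$ be admissible, let $F\subseteq E$ be finite and let $\eps>0$. An \emph{$(F,\eps)$-splitting} of $(x_j^*)$ is an admissible family
\[
(y_1^*,z_1^*,\dots,y_n^*,z_n^*,w^*)
\]
for which there are $\lambda_1,\dots,\lambda_n\in[0,1]$ such that, for all $j$ and all $e\in F$,
\[
|y_j^*(e)-\lambda_jx_j^*(e)|<\eps\quad\text{and}\quad|z_j^*(e)-(1-\lambda_j)x_j^*(e)|<\eps .
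\]
In words, each functional is cut in two, the pieces are moved slightly in the $w^*$-topology, and one more functional is added.

\begin{thm}\label{thm:main}
For a Banach space $E$ with $\dim E\geq2$, the following are equivalent.
\begin{enumerate}
\item The norm of $FBL[E]$ is octahedral.
\item For every finite set $\Phi\subseteq FBL[E]_+$ and every $\eps>0$, there is $x\in B_E$ such that
\[
\big\|f+|\delta_x|\big\|>\|f\|+1-\eps\qquad(f\in\Phi).
\]
\item For every finite collection of admissible families in $E^*$, every finite set $F\subseteq E$ and every $\eps>0$, there is $x\in B_E$ such that each of the families has an $(F,\eps)$-splitting whose value at $x$ exceeds $1-\eps$.
\end{enumerate}
Moreover, $FBL[E]$ has the Daugavet property if and only if the point $x$ in {\rm(2)}, or equivalently in {\rm(3)}, can be found in every slice of $B_E$. For this it is enough to consider sets $\Phi$ with one element.
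\end{thm}

\begin{example}
In the next three sections we deduce the following table, where always $\dim E\geq 2$. Its last two columns say when $FBL[E]$ has the stated property.

\medskip
\begin{center}\small
\begin{tabular}{l|l|l}
$E$ & octahedral norm & Daugavet property\\\hline
finite-dimensional & iff $E=\R\oplus_1Z$ & iff $E=\ell_1^n$\\
$L_1(\mu)$ & always & always\\
$L_p(\mu)$, $1<p\leq2$ & iff $\dim E=\infty$ & never\\
$L_p(\mu)$, $2<p<\infty$ & never & never\\
$L_\infty(\mu)$ & iff at most two atoms & iff at most two atoms\\
$C_0(L)$ & iff at most two isolated points & iff at most two isolated points
\end{tabular}
\end{center}
\medskip
\end{example}

The passage from the lattice back to $E$ rests on the following proposition.

\begin{prop}\label{prop:split}
Let $(x_j^*)_{j=1}^n$ be admissible, let $F\subseteq E$ be finite and let $\eps>0$. There are a finite set $\Phi\subseteq FBL[E]_+$ and $\eps'>0$ with the following property. If $x\in B_E$ satisfies $\|f+|\delta_x|\|>\|f\|+1-\eps'$ for all $f\in\Phi$, then $(x_j^*)$ has an $(F,\eps)$-splitting whose value at $x$ exceeds $1-\eps$.
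\end{prop}

\begin{proof}
By shrinking and perturbing the family slightly, and halving $\eps$, we may assume that the $x_j^*$ are nonzero and pairwise independent. Let $c_1,\dots,c_n$ be the disjoint functions given for them by Lemma \ref{lem:bumps}. Pick $u_j\in E$ with $x_j^*(u_j)=1$, fix $M>2/\eps$, and set
\[
b_j=c_j\wedge\Big(\delta_{u_j}-M\sum_{e\in F}\big|\delta_{e-x_j^*(e)u_j}\big|\Big)^+ .
\]
The $b_j$ are pairwise disjoint and $b_j(x_j^*)=1$. Whenever $b_j(v^*)>0$, we have
\begin{equation}\label{eq:cone}
b_j(v^*)\leq v^*(u_j)\quad\text{and}\quad|v^*(e)-v^*(u_j)x_j^*(e)|\leq\frac{v^*(u_j)}{M}\quad(e\in F).
\end{equation}
For a probability vector $t\in\R^n$ put $f_t=\sum_jt_jb_j$. Then $\|f_t\|\geq\sum_jf_t(x_j^*)=1$. Fix $0<\eta<\min\{1,\eps\}$ with $\eta\|e\|<\eps/2$ for all $e\in F$. Let $\eps'=\eta/3$, and let $\Phi$ be a finite $\eps'$-net of the compact set of all the $f_t$.

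Suppose that $x$ is as in the statement. Then $\|f_t+|\delta_x|\|>\|f_t\|+1-\eta$ for every $t$. So, for every $t$, some admissible family $(v_l^*)$ satisfies
\begin{equation}\label{eq:two}
\sum_l|v_l^*(x)|>1-\eta\quad\text{and}\quad\sum_lf_t(v_l^*)>1-\eta .
\end{equation}
Let $C\subseteq\R^n$ be the set of vectors $(\sum_lb_j(v_l^*))_{j=1}^n$, where $(v_l^*)$ runs over the admissible families satisfying the first inequality. This set is convex, as one sees by rescaling and concatenating families. If it missed $(1-\eta,\infty)^n$, separation would give a probability vector $t$ with $\langle t,c\rangle\leq1-\eta$ for all $c\in C$, contrary to \eqref{eq:two}. Hence there is a single admissible family $(v_l^*)$ with
\[
\sum_l|v_l^*(x)|>1-\eta\quad\text{and}\quad\sum_lb_j(v_l^*)>1-\eta\quad(1\leq j\leq n).
\]

The sets $I_j=\{l:b_j(v_l^*)>0\}$ are pairwise disjoint, and $m_j:=\sum_{l\in I_j}v_l^*(u_j)>1-\eta$ by \eqref{eq:cone}. Put $\theta_l=(1-\eta)/m_j$ if $l\in I_j$, and $\theta_l=0$ if $l$ belongs to no $I_j$. Define
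\begin{gather*}
y_j^*=\sum_{l\in I_j,\ v_l^*(x)\geq0}\theta_lv_l^*,\qquad z_j^*=\sum_{l\in I_j,\ v_l^*(x)<0}\theta_lv_l^*,\\
w^*=\sum_l(1-\theta_l)\sign(v_l^*(x))\,v_l^*.
\end{gather*}
Since $0\leq\theta_l\leq1$, this family is admissible. Its value at $x$ is $\sum_l|v_l^*(x)|>1-\eps$. Finally, there is $\lambda_j\in[0,1]$ with $y_j^*(u_j)=(1-\eta)\lambda_j$ and $z_j^*(u_j)=(1-\eta)(1-\lambda_j)$. By \eqref{eq:cone},
\[
|y_j^*(e)-\lambda_jx_j^*(e)|\leq\frac1M+\eta\|e\|<\eps\qquad(e\in F),
\]
and the estimate for $z_j^*$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(2). By \eqref{eq:convex}, it suffices to treat positive elements $f_1,\dots,f_k$ of norm one. Given $\eta>0$, take $g$ in the unit ball with $\|f_i+g\|>2-\eta$ for all $i$. Choose positive norm-one functionals $\varphi_i$ with $\varphi_i(f_i+|g|)>2-\eta$. Then $\varphi_i(f_i)>1-\eta$ and $\varphi_i(|g|)>1-\eta$. Let $\varphi_0$ be any further positive norm-one functional with $\varphi_0(|g|)>1-\eta$, for instance $\varphi_1$. We have $\|\sum_{i=0}^k\varphi_i\|>(k+1)(1-\eta)$, so Lemma \ref{lem:dual} gives $x\in B_E$ with
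\[
\varphi_i(|\delta_x|)>1-(k+1)\eta\qquad(0\leq i\leq k).
\]
Therefore $\|f_i+|\delta_x|\|>2-(k+2)\eta$ for $1\leq i\leq k$, which proves (2).

If $FBL[E]$ has the Daugavet property and a slice of $B_E$ is defined by $x^*\in S_{E^*}$, we can also require that $g(x^*)>1-\eta$. Taking for $\varphi_0$ the evaluation at $x^*$, we get $|x^*(x)|>1-(k+1)\eta$. So $x$ or $-x$ lies in the slice if $\eta$ is small.

(2)$\Rightarrow$(1). Given $f_1,\dots,f_k\in S_{FBL[E]}$, apply (2) to their moduli, and then Lemma \ref{lem:signs} with $h=|\delta_x|$ and $g_0=0$.

Now suppose that (2) holds in every slice for one-element sets $\Phi$. Let $f\in S_{FBL[E]}$, $\varphi\in S_{FBL[E]^*}$ and $0<\eps<1$. By Lemma \ref{lem:dual}, the seminorm $s(x)=|\varphi|(|\delta_x|)$ has supremum $1$ on $B_E$. By the Hahn--Banach theorem, there is $x^*\in E^*$ with $x^*\leq s$ and $\|x^*\|>1-\eps$. Choose $x\in B_E$ with $x^*(x)>1-\eps$ and $\||f|+|\delta_x|\|>2-\eps$. Since $|\varphi|(|\delta_x|)>1-\eps$, the Riesz--Kantorovich formula gives $g_0$ with $|g_0|\leq|\delta_x|$ and $\varphi(g_0)>1-\eps$. Lemma \ref{lem:signs} then gives $g\in B_{FBL[E]}$ with $\varphi(g)>1-2\eps$ and $\|f+g\|>2-2\eps$. Thus $FBL[E]$ has the Daugavet property.

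(2)$\Rightarrow$(3). Apply Proposition \ref{prop:split} to each family, and use (2) for the union of the resulting sets $\Phi$.

(3)$\Rightarrow$(2). Let $f\in\Phi$ and $\eta>0$. Choose an admissible family with $\sum_jf(x_j^*)>\|f\|-\eta$. The function $f$ is uniformly $w^*$-continuous on $B_{E^*}$, and $f(\lambda x_j^*)+f((1-\lambda)x_j^*)=f(x_j^*)$ for $0\leq\lambda\leq1$. So, if $F$ is large enough and $\eps<\eta$ is small enough, every $(F,\eps)$-splitting satisfies
\[
\sum_j\big(f(y_j^*)+f(z_j^*)\big)>\|f\|-2\eta.
\]
The same $F$ and $\eps$ can be used for all $f\in\Phi$. The point $x$ given by (3) then satisfies $\|f+|\delta_x|\|>\|f\|+1-3\eta$ for all $f\in\Phi$.

The last two implications do not change $x$, so they also hold inside any given slice.
\end{proof}

\section{Finite-dimensional spaces and\\ the Radon--Nikod\'ym property}\label{sect:finite}

A line $\R x\subseteq E$ is an \emph{$L$-summand} if $E=\R x\oplus_1Z$ for some closed subspace $Z$. The following result answers \cite[Questions 5.3 and 5.4]{DMRR}.

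\begin{thm}\label{thm:finite}
Let $\dim E\geq2$.
\begin{enumerate}[\rm(a)]
\item If $E$ is finite-dimensional, then the norm of $FBL[E]$ is octahedral if and only if $E$ has a one-dimensional $L$-summand.
\item If $E$ has the Radon--Nikod\'ym property, then $FBL[E]$ has the Daugavet property if and only if $E$ is isometric to some $\ell_1(\Gamma)$.
\end{enumerate}
\end{thm}

In particular, the free Banach lattice over a set $\Gamma$ with at least two points, which is $FBL[\ell_1(\Gamma)]$ by \cite[Corollary 2.8]{ART}, has the Daugavet property. On the other hand, $FBL[\ell_2^2]$ is not octahedral. For the proof we identify the points which satisfy (2) for all $\Phi$ and $\eps$ at once.

\begin{prop}\label{prop:Lsummand}
Let $x\in S_E$. Then $\|f+|\delta_x|\|=\|f\|+1$ for every $f\in FBL[E]_+$ if and only if $\R x$ is an $L$-summand of $E$.
\end{prop}

\begin{proof}
Suppose that $E=\R x\oplus_1\ker x^*$, where $x^*(x)=1$. If an admissible family has value $c$ at $x$, then adding $(1-c)x^*$ to it gives an admissible family with value $1$ at $x$. The norm identity follows.

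Conversely, assume the identity. By Proposition \ref{prop:split}, every admissible family has, for all $F$ and $\eps$, an $(F,\eps)$-splitting with value greater than $1-\eps$ at $x$. Pass to a subnet along which the numbers $\lambda_j$ converge and the functionals $w^*$-converge. In the limit we obtain:
\begin{itemize}
\item[($*$)] every admissible family can be enlarged by one functional $w^*$ to an admissible family with value $1$ at $x$.
\end{itemize}
Consider the $w^*$-compact convex sets
\[
K=\{k\in B_{E^*}:k(x)=1\},\qquad L=\{q\in B_{E^*}:q(x)=0\},
\]
and note that $\frac12(K-K)\subseteq L$. If $k$ is an extreme point of $B_{E^*}$ and $(k,w^*)$ is admissible, then $w^*=0$. So ($*$) gives $|k(x)|=1$. By the Krein--Milman theorem,
\begin{equation}\label{eq:K}
\|z\|=\max_{k\in K}|k(z)|\qquad(z\in E).
\end{equation}

Fix an extreme point $p$ of $L$. For $q\in L$, the pair $(\frac{p+q}2,\frac{p-q}2)$ has value $\max\{|p(z)|,|q(z)|\}$ at $z$. It is therefore admissible, with value $0$ at $x$. By ($*$), there is $w^*$ such that $w^*\pm p\in K$ and $w^*\pm q\in K$. This $w^*$ does not depend on $q$. Indeed, if $w_1^*\pm p\in K$ and $w_2^*\pm p\in K$, then
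\[
p\pm\tfrac12(w_1^*-w_2^*)\in\tfrac12(K-K)\subseteq L,
\]
so $w_1^*=w_2^*$. We conclude that $w^*+L\subseteq K$.

Put $h(z)=\max_{q\in L}q(z)$, which is a seminorm. Given $k\in K$ and $z\in E$, take $q\in L$ with $q(z)=h(z)$. Since $\frac12(k-(w^*-q))\in L$, we get $(k-w^*)(z)\leq h(z)$. Together with \eqref{eq:K} and the inclusion $w^*+L\subseteq K$, this yields
\[
\|z\|=|w^*(z)|+h(z)\qquad(z\in E).
\]
As $w^*(x)=1$ and $h(z+tx)=h(z)$, we have $\|z+tx\|=\|z\|+|t|$ for all $z\in\ker w^*$ and $t\in\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(a) Since $B_E$ is compact, condition (2) of Theorem \ref{thm:main} holds if and only if a single $x\in S_E$ satisfies $\|f+|\delta_x|\|=\|f\|+1$ for all $f\geq0$. Now apply Proposition \ref{prop:Lsummand}.

(b) Every slice of $B_{\ell_1(\Gamma)}$ contains a vector $\pm e_\gamma$, and this vector spans an $L$-summand. So $FBL[\ell_1(\Gamma)]$ has the Daugavet property by Proposition \ref{prop:Lsummand} and Theorem \ref{thm:main}.

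Conversely, suppose that $FBL[E]$ has the Daugavet property. Let $x$ be a denting point of $B_E$, that is, a point lying in slices of arbitrarily small diameter. Theorem \ref{thm:main}, applied in these slices, gives $\|f+|\delta_x|\|=\|f\|+1$ for all $f\geq0$. Hence $E=\R x\oplus_1Z_x$ for some $Z_x$. Every denting point other than $\pm x$ is extreme, and so it lies in $Z_x$. Choose one point $x_\gamma$ from each antipodal pair of denting points. By induction, $\|\sum t_\gamma x_\gamma\|=\sum|t_\gamma|$ for all finite sums. The Radon--Nikod\'ym property implies that $B_E$ is the closed convex hull of its denting points (see \cite[Chapter VII]{DU}), so the $x_\gamma$ span a dense subspace.
\end{proof}

\section{Banach spaces with $L^p$-structure}\label{sect:Lp}

Let $1\leq p<\infty$. A projection $P$ on $E$ is an \emph{$L^p$-projection} if $\|z\|^p=\|Pz\|^p+\|z-Pz\|^p$ for all $z\in E$ (see \cite{Beh}).

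\begin{thm}\label{thm:Lp}
Suppose that $E$ admits a sequence $(P_m)$ of nonzero $L^p$-projections with $P_mP_n=0$ for $m\neq n$.
\begin{enumerate}[\rm(a)]
\item Let $p\leq2$, and assume that
\begin{equation}\label{eq:clarkson}
\frac{\|u+v\|+\|u-v\|}2\leq(\|u\|^p+\|v\|^p)^{1/p}\qquad(u,v\in E).
\end{equation}
Then $\|f+|\delta_{x_m}|\|\to\|f\|+1$ for all unit vectors $x_m\in P_mE$ and every $f\in FBL[E]_+$. In particular, the norm of $FBL[E]$ is octahedral.
\item If $p>2$, then the norm of $FBL[E]$ is not octahedral.
\end{enumerate}
\end{thm}

For $p=1$, inequality \eqref{eq:clarkson} always holds, and the existence of $(P_m)$ means that the Cunningham algebra of $E$ is infinite-dimensional. In that case (a) gives the octahedrality assertion of \cite[Theorem 3.3]{DMRR}. For $1<p\leq2$, the assumption \eqref{eq:clarkson} cannot be dropped, by Theorem \ref{thm:negative}(a) with $Y=\ell_p$.

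\begin{cor}\label{cor:Lp}
Let $E=L_p(\mu)$ have dimension at least $2$. If $p=1$, then $FBL[E]$ has the Daugavet property. If $1<p<\infty$, then $FBL[E]$ fails the Daugavet property, and its norm is octahedral if and only if $p\leq2$ and $E$ is infinite-dimensional.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
By induction, finite sums of distinct $P_m$ are $L^p$-projections, and $\sum_m\|P_mz\|^p\leq\|z\|^p$ for all $z$. Given unit vectors $x_m\in P_mE$, fix $x_m^*\in S_{E^*}$ with $x_m^*(x_m)=1$ and $x_m^*=x_m^*\circ P_m$.

(a) Let $f\geq0$ and $\eps>0$. Take an admissible family $(v_j^*)$ with $\sum_jf(v_j^*)>\|f\|-\eps$. After scaling it up, we may assume that its value at some $u\in B_E$ exceeds $1-\eps$. Define
\[
R_m^\pm z=z-P_mz\pm x_m^*(z)u\qquad(z\in E).
\]
By \eqref{eq:clarkson},
\[
\tfrac12\big(\|R_m^+z\|+\|R_m^-z\|\big)\leq\big(\|z-P_mz\|^p+\|P_mz\|^p\big)^{1/p}=\|z\|.
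\]
So the functionals $\frac12v_j^*\circ R_m^+$ and $\frac12v_j^*\circ R_m^-$ together form an admissible family. Since $R_m^\pm x_m=\pm u$, its value at $x_m$ exceeds $1-\eps$. Since $R_m^\pm z\to z$ for every $z$, we have $f(v_j^*\circ R_m^\pm)\to f(v_j^*)$. Hence $\liminf_m\|f+|\delta_{x_m}|\|\geq\|f\|+1-2\eps$. Octahedrality follows from Theorem \ref{thm:main}.

(b) We use Walsh matrices, as was done in \cite{ATV} for the moduli of the basis of $\ell_p$. Choose a power of two $n\geq2$ with $2^pn^{1-p/2}\leq\frac14$, and then $k$ with $(n-1)k^{-1/p}\leq\frac14$. Let $(h_{jl})$ be an $n\times n$ matrix with entries $\pm1$ and orthogonal rows. For $1\leq i\leq k$ and $1\leq j\leq n$, put
\[
u_{ij}=2n^{-\frac12-\frac1p}\sum_{l=1}^nh_{jl}x_{in+l},\qquad
v_{ij}^*=n^{-\frac32+\frac1p}\sum_{l=1}^nh_{jl}x_{in+l}^*,
\]
and let $f_i=\bigvee_{j=1}^n|\delta_{u_{ij}}|$. Then $\|u_{ij}\|=2n^{-1/2}$ and $v_{ij}^*(u_{ij})=2/n$. For $a\in\R^n$ we have
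\[
\sum_j\Big|\sum_lh_{jl}a_l\Big|\leq n\|a\|_2\leq n^{\frac32-\frac1p}\|a\|_p.
\]
So $(v_{ij}^*)_j$ is admissible, and $\|f_i\|\geq2$.

Let $x\in B_E$ and $Q_i=\sum_{l=1}^nP_{in+l}$. There is $i\leq k$ with $\|Q_ix\|\leq k^{-1/p}$. The vector $x'=x-Q_ix$ satisfies $\|x'\pm u_{ij}\|^p\leq1+2^pn^{-p/2}$. For real numbers $t,a_1,\dots,a_n$,
\[
\max_j|a_j|+(n-1)|t|\leq\sum_j\max\{|t|,|a_j|\}=\frac12\sum_j\big(|t+a_j|+|t-a_j|\big).
\]
Applying this pointwise on $E^*$, we obtain
\[
f_i+(n-1)|\delta_{x'}|\leq\frac12\sum_j\big(|\delta_{x'+u_{ij}}|+|\delta_{x'-u_{ij}}|\big).
\]
Consequently,
\begin{align*}
\big\|f_i+(n-1)|\delta_x|\big\|&\leq n\big(1+2^pn^{-p/2}\big)+(n-1)k^{-1/p}\\
&\leq n+\tfrac12\leq\|f_i\|+(n-1)-\tfrac12 .
\end{align*}
Thus condition (2) of Theorem \ref{thm:main} fails for $\Phi=\{f_i/(n-1):1\leq i\leq k\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
Let $1<p<\infty$. Then $E$ is reflexive and strictly convex, so Theorem \ref{thm:finite} rules out the Daugavet property, and it rules out octahedrality when $\dim E<\infty$. If $\dim E=\infty$, multiplication by the indicators of disjoint sets of finite positive measure gives projections as in Theorem \ref{thm:Lp}. For $p\leq2$, inequality \eqref{eq:clarkson} follows from Clarkson's inequality $\|u+v\|^p+\|u-v\|^p\leq2(\|u\|^p+\|v\|^p)$.

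Let $p=1$, and let $S$ be a slice of $B_E$ defined by $x^*$. It contains a function supported on a set of finite measure, and on that set $x^*$ is represented by a bounded function. Hence there are a sign $\sigma$ and a set $A$ with $0<\mu(A)<\infty$ such that $\sigma\chi_B/\mu(B)\in S$ for every $B\subseteq A$ of positive measure. If $A$ contains an atom $B$, this vector spans an $L$-summand, and Proposition \ref{prop:Lsummand} applies. Otherwise $A$ contains a sequence of disjoint sets of positive measure, and Theorem \ref{thm:Lp}(a) applies. In both cases, condition (2) of Theorem \ref{thm:main} holds with $x\in S$.
\end{proof}

\section{$L_1$-preduals and subspaces of $C(K)$}\label{sect:CK}

We give $\Ext(B_{E^*})$, the set of extreme points of $B_{E^*}$, the $w^*$-topology. Its isolated points come in antipodal pairs. They are known to govern the Daugavet property of an $L_1$-predual \cite{BM}, and they also control its free Banach lattice.

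\begin{thm}\label{thm:predual}
Let $E$ be an $L_1$-predual with $\dim E\geq2$. If $\Ext(B_{E^*})$ has at most two pairs of isolated points, then $FBL[E]$ has the Daugavet property.
\end{thm}

\begin{thm}\label{thm:negative}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $E=\ell_\infty^3\oplus_pY$, where $1<p\leq\infty$ and $Y$ is any Banach space, then the norm of $FBL[E]$ is not octahedral.
\item There are a perfect compact metric space $K$ and a closed subspace $E\subseteq C(K)$ of finite codimension such that the norm of $FBL[E]$ is not octahedral.
\end{enumerate}
\end{thm}

The space in (b) has the Daugavet property, because $C(K)$ has it and the property passes to closed subspaces of finite codimension \cite{KSSW,Sh}. The next corollary answers \cite[Question 5.1]{DMRR} in a strong form, and (b) shows that its $L_1$-predual hypothesis cannot be removed.

\begin{cor}
If $E$ is an $L_1$-predual with octahedral norm, in particular if it is an $L_1$-predual with the Daugavet property, then $FBL[E]$ has the Daugavet property.
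\end{cor}

\begin{proof}
Suppose that $q$ is isolated in $\Ext(B_{E^*})$. By Choquet's lemma, some $w^*$-slice of $B_{E^*}$ contains $q$ and no other extreme point. So there are $u\in S_E$ and $0\leq\beta<1$ with $q(u)=1$ and $|q'(u)|\leq\beta$ for all extreme points $q'\neq\pm q$. Take $x\in B_E$ with $\|u\pm x\|>1+\beta$ and $\|u\pm x\|>1$. Any extreme point at which $u+x$ or $u-x$ attains its norm must be $q$. Hence $q(x)>0$ and $q(x)<0$, which is absurd. So there are no isolated points, and Theorem \ref{thm:predual} applies.
\end{proof}

\begin{cor}
Let $L$ be a locally compact Hausdorff space with at least two points. The following are equivalent: $FBL[C_0(L)]$ has the Daugavet property; its norm is octahedral; $L$ has at most two isolated points.
\end{cor}

\begin{proof}
The isolated points of $\Ext(B_{C_0(L)^*})$ are, up to sign, the evaluations at isolated points of $L$. If $L$ has three isolated points, then $C_0(L)=\ell_\infty^3\oplus_\infty Y$ for some $Y$. Apply Theorems \ref{thm:predual} and \ref{thm:negative}(a).
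\end{proof}

This covers $c_0$ and $\ell_\infty$. It also covers $L_\infty(\mu)$, since the isolated points of its spectrum correspond to the atoms of $\mu$.

The idea of extending an operator defined on an almost $\ell_1$-sum, used in the next proof, comes from \cite{RTV} and \cite[Proposition 5.2]{DMRR}. The latter obtains condition (2) of Theorem \ref{thm:main} for $L_1$-preduals with octahedral norm.

\begin{proof}[Proof of Theorem \ref{thm:predual}]
Let $\pm e_1^*,\dots,\pm e_r^*$, with $0\leq r\leq2$, be the isolated extreme points, and let $D$ be the set of the remaining extreme points. The extreme points of the ball of an $L_1$-space are, up to sign, the normalized atoms. Hence
\[
E^*=\spann\{e_1^*,\dots,e_r^*\}\oplus_1V,\qquad E^{**}=\ell_\infty^r\oplus_\infty V^*,
\]
where $V$ is an $L_1$-space containing $D$. If $V=\{0\}$, then $E=\ell_\infty^2$, which is isometric to $\ell_1^2$, and Theorem \ref{thm:finite} applies. So assume that $V\neq\{0\}$. For $z\in E$, let $z_V\in V^*$ be the restriction of $z$ to $V$.

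By the Krein--Milman theorem, $D\neq\emptyset$ and every $v\in S_V$ is a convex combination of the points $\pm e_i^*$ and one point of the $w^*$-closed convex hull of $D$. Projecting onto $V$, we see that the last point has weight one. Therefore
\begin{equation}\label{eq:D}
\|z_V\|=\sup_{q\in D}q(z)\qquad(z\in E).
\end{equation}

Fix $f\in FBL[E]_+$, $x^*\in S_{E^*}$ and $0<\eta<\frac14$. By density, we may assume that $f$ depends only on restrictions to a finite-dimensional subspace $F\subseteq E$. Take $x^{**}=(a,y)\in B_{E^{**}}$ with $x^{**}(x^*)=1$ and $a\in\{-1,1\}^r$. Changing the signs of the $e_i^*$, we may assume that $a=(1,\dots,1)$.

\medskip
\noindent\textbf{Claim}: There are an admissible family $(x_j^*)$ and $y_0\in B_{V^*}$ such that $\sum_jf(x_j^*)>\|f\|-\eta$ and the value of the family at $(a,y_0)$ is $1$.
\medskip

Start with an admissible family satisfying the inequality, scaled up so that its maximal value on $B_{E^{**}}$ is $1$. By $w^*$-compactness, its value at $(a,y')$, for $y'\in B_{V^*}$, attains a maximum $c$ at some $y_0$. If $r\leq1$, then $c=1$ by convexity and symmetry. If $r=2$, add the functional $(1-c)(e_1^*+e_2^*)/2$. By convexity, it suffices to check admissibility at the points $(b,y')$ with $b\in\{-1,1\}^2$ and $y'\in B_{V^*}$. For $b=\pm a$ it follows from the choice of $c$, and for the other two vectors $b$ the new functional vanishes. This proves the claim.

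By \eqref{eq:D} and compactness, there are $q_1,\dots,q_s\in D$, with $s\geq1$, such that $\max_lq_l(z)\geq(1-\eta)\|z_V\|$ for all $z\in F$. Every element of $D$ vanishes on $\{z\in F:z_V=0\}$. Hence
\[
U_l=\{q\in D:|q(z)-q_l(z)|\leq\eta\|z_V\|\text{ for all }z\in F\}
\]
is a relative $w^*$-neighbourhood of $q_l$ in $D$. It is infinite because $q_l$ is not isolated. The masses of $x^*$ on distinct atoms are summable. So we can choose $q_l^+,q_l^-\in U_l$, corresponding to $2s$ different atoms, on which the total mass of $x^*$ is less than $\eta$. Change $x^{**}$ on these atoms so that it takes the value $\pm1$ at $q_l^\pm$. Helly's theorem then provides $x\in E$ with
\[
\|x\|\leq1+\eta,\qquad e_i^*(x)=1,\qquad q_l^\pm(x)=\pm1,\qquad x^*(x)>1-2\eta .
\]
Testing with the $q_l^+$ if $t\geq0$ and with the $q_l^-$ if $t<0$, we get
\[
\|z+tx\|\geq(1-2\eta)\|z_V\|+|t|\qquad(z\in F,\ t\in\R).
\]
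So $R(z+tx)=z_V+ty_0$ defines an operator from $F+\R x$ to $V^*$ of norm at most $(1-2\eta)^{-1}$. The dual of an $L_1$-space is $1$-injective (see \cite{Lac}), so $R$ extends to $E$ with the same norm. Define $T\colon E\to E^{**}$ by $Tz=((e_i^*(z))_{i\leq r},Rz)$. Then $\|T\|\leq(1-2\eta)^{-1}$, $Tz=z$ for $z\in F$, and $Tx=(a,y_0)$.

The functionals $z\mapsto(1-2\eta)(Tz)(x_j^*)$ form an admissible family. They agree with $(1-2\eta)x_j^*$ on $F$, and their value at $x$ is $1-2\eta$. Thus $x'=x/(1+\eta)\in B_E$ satisfies
\[
\big\|f+|\delta_{x'}|\big\|\geq(1-2\eta)\Big(\|f\|-\eta+\frac1{1+\eta}\Big),\qquad x^*(x')>\frac{1-2\eta}{1+\eta}.
\]
As $\eta$ is arbitrary, Theorem \ref{thm:main} gives the Daugavet property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
The two parts follow the same scheme. In each of them we shall have:
\begin{itemize}
\item a norm-one projection $Q$ from $E$ onto a finite-dimensional subspace $G$;
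\item an $L^{p'}$-projection $\pi$ on $E^*$, for some $1\leq p'<\infty$, whose range is $\{\gamma\circ Q:\gamma\in G^*\}$;
\item finitely many admissible triples $(x_1^*,x_2^*,x_3^*)$ such that, at each point of $B_G$, one of the triples has value at most $2/3$.
\end{itemize}
Put $\rho=I-\pi$. If $(s^*,t^*)$ is admissible, then $\pi s^*+\rho t^*$ is the average of $s^*+t^*$ and $(\pi-\rho)(s^*-t^*)$, and both lie in $B_{E^*}$. Therefore
\begin{equation}\label{eq:pair}
\|\pi s^*\|^{p'}+\|\rho t^*\|^{p'}\leq1.
\end{equation}

Suppose that condition (3) of Theorem \ref{thm:main} holds. Apply it to our triples, with $F$ a basis of $G$, and let $\eps\to0$. We obtain points $x\in B_E$ and splittings, whose dependence on $\eps$ we suppress. Fix a triple and put $v_j^*=y_j^*+z_j^*$, so that $v_j^*|_G\to x_j^*|_G$. We shall check that:
\begin{enumerate}[(i)]
\item for each $j$ there is a signed sum $s_j^*$ of some of the $v_k^*$, $k\neq j$, with $\|\pi s_j^*\|\to1$;
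\item $w^*|_G\to0$.
\end{enumerate}
Assume this. The pairs $(s_j^*,y_j^*)$, $(s_j^*,z_j^*)$ and $(s_j^*,w^*)$ are admissible. So (i) and \eqref{eq:pair} show that $\rho y_j^*$, $\rho z_j^*$ and $\rho w^*$ tend to $0$ in norm. For every $t^*\in E^*$ we have $|t^*(x)-t^*(Qx)|\leq2\|\rho t^*\|$, since $\pi t^*$ vanishes at $x-Qx$. Using (ii), we conclude that the value of the splitting at $x$ equals $\sum_j|x_j^*(Qx)|+o(1)$. Hence every triple has value $1-o(1)$ at $Qx\in B_G$, which is a contradiction.

(a) Let $G=\ell_\infty^3$, let $Q$ be the natural projection, let $\pi=Q^*$, and let $p'$ be the exponent conjugate to $p$. Denote by $e_1^*,e_2^*,e_3^*\in E^*$ the coordinate functionals of $G$. For $\sigma\in\{-1,1\}^3$, consider the triple
\[
\tfrac14(\sigma_ke_k^*-\sigma_le_l^*),\qquad1\leq k<l\leq3 .
\]
Its value at $(a,y)\in E$ is $\frac12(\max_k\sigma_ka_k-\min_k\sigma_ka_k)$, so it is admissible. If $a\in B_G$ and $\sigma_ka_k\geq0$ for all $k$, this value is at most $1/2$.

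Any two members of a triple have a signed sum of the form $\frac14(2\sigma_me_m^*-\sigma_ke_k^*-\sigma_le_l^*)$, with $m,k,l$ distinct, and this has norm one. Since $\|\pi t^*\|=\|t^*|_G\|$, we get (i). The triple has value $1$ at each of the three unit vectors obtained from $\sigma$ by changing one sign. Since $(v_1^*,v_2^*,v_3^*,w^*)$ is admissible, $w^*$ tends to $0$ at these vectors. They span $G$, so (ii) holds.

(b) Let $H=\{h\in\ell_\infty^3:h_1+h_2+h_3=0\}$, and let $c_1,c_2,c_3\in H^*$ be the coordinate functionals. The ball $B_{H^*}$ is a hexagon with vertices $\pm c_i$, and
\begin{equation}\label{eq:hexagon}
|c_1(h)|+|c_2(h)|+|c_3(h)|=2\|h\|\qquad(h\in H).
\end{equation}
The space $G=H\oplus_1H\oplus_1H$ is polyhedral, so we may regard it as a subspace of some $\ell_\infty^N$. Define
\[
E=\{z\in C([0,1],\ell_\infty^N):z(0)\in G\}.
\]
This is a closed subspace of finite codimension of $C(K)$, where $K=[0,1]\times\{1,\dots,N\}$. Identify $G$ with the constant functions in $E$, and put $Qz=z(0)$.

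By the Hahn--Banach and Riesz theorems, every $t^*\in E^*$ has the form $\gamma\circ Q+\nu$, where $\gamma\in G^*$ and $\nu$ is a measure on $(0,1]\times\{1,\dots,N\}$. Moreover, $\|t^*\|=\|\gamma\|+\|\nu\|$. To see this, test $t^*$ on $\theta a+(1-\theta)\psi$, where $a\in B_G$, $\psi\in B_{C(K)}$, and $\theta\colon[0,1]\to[0,1]$ is continuous, supported near $0$, with $\theta(0)=1$. Thus $\pi t^*=\gamma\circ Q$ defines an $L^1$-projection, and the range of $\rho$ is a space of measures.

For $i=1,2,3$, the $i$-th triple is given by $x_j^*(z)=c_i(a_j)$, where $z(0)=(a_1,a_2,a_3)$. It is clearly admissible. By \eqref{eq:hexagon}, the values of the three triples at $a\in B_G$ add up to $2\|a\|$. So one of them is at most $2/3$.

We have $\|v_j^*\|\to1$, because $\|x_j^*|_G\|=1$. Let $\mathbb E$ denote the average over all choices of signs. In any normed space, $\mathbb E\|\sum_{j=1}^3\pm u_j\|\geq\frac13\sum_j\|u_j\|$. In a space of measures the factor $\frac13$ improves to $\frac12$, as one sees by integrating the scalar inequality
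\[
|\alpha+\beta+\tau|+|\alpha+\beta-\tau|+|\alpha-\beta+\tau|+|-\alpha+\beta+\tau|\geq2(|\alpha|+|\beta|+|\tau|).
\]
Consequently,
\[
1\geq\mathbb E\Big\|\sum_j\pm v_j^*\Big\|\geq\frac13\sum_j\|\pi v_j^*\|+\frac12\sum_j\|\rho v_j^*\|=1-o(1)+\frac16\sum_j\|\rho v_j^*\|.
\]
So $\|\pi v_k^*\|\to1$ for every $k$, which gives (i). Finally, restrict the admissible pair $(v_j^*,w^*)$ to the $j$-th copy of $H$ in $G$. There $v_j^*$ converges to $c_i$, which is an extreme point of $B_{H^*}$. By compactness, $w^*$ tends to $0$ on that copy. This gives (ii).
\end{proof}

\section{Remarks and open questions}\label{sect:remarks}

Octahedrality of $E$ and octahedrality of $FBL[E]$ are independent, as $\ell_2$ and the space of Theorem \ref{thm:negative}(b) show. The second example may be compared with S.~Hamad's recent Daugavet spaces whose tensor squares fail the Daugavet property \cite{Ham}. His construction is different, but it also relies on a $1$-complemented finite-dimensional subspace of a Daugavet space.

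Nor does octahedrality of $FBL[E]$ restrict the isomorphic type of $E$. Every $E$ with $\dim E\geq2$ can be renormed as $\R\oplus_1Z$, which makes $FBL[E]$ octahedral. It can also be renormed as $\ell_2^2$ or as $\ell_\infty^3\oplus_\infty Y$, which makes it fail to be so.

A weaker property does hold in all cases. Following \cite{DGZ}, the norm of $X$ is \emph{$\alpha$-rough} if, for every $f\in X$,
\[
\limsup_{\|g\|\to0}\frac{\|f+g\|+\|f-g\|-2\|f\|}{\|g\|}\geq\alpha .
\]
The largest possible constant is $\alpha=2$. Roughness of $FBL[E]$ was obtained in \cite[Section 5]{DMRR} for finite-dimensional $E$, with a constant depending on $E$, and for $E=\ell_1(\Gamma)$.

\begin{prop}
If $\dim E\geq2$, then the norm of $FBL[E]$ is $2$-rough.
\end{prop}

\begin{proof}
It suffices to consider $\|f\|=1$. Given $0<t<1$, apply Lemma \ref{lem:signs} with $f_1=f$, $f_2=-f$, $h=|f|$ and $g_0=0$. We get $g$ in the unit ball with $\|f\pm g\|>2-t^2$. By \eqref{eq:convex}, $\|f+tg\|+\|f-tg\|-2\geq2t-2t^2$. Let $t\to0$.
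\end{proof}

Theorem \ref{thm:main} applies to every Banach space, but we have not made it explicit in the following two cases. First, we proved the converse of Theorem \ref{thm:predual} for $C_0(L)$-spaces by means of a summand $\ell_\infty^3$, which a general $L_1$-predual need not have.

\begin{question}
For which $L_1$-preduals $E$ with at least three pairs of isolated points in $\Ext(B_{E^*})$ is the norm of $FBL[E]$ octahedral?
\end{question}

Second, Theorem \ref{thm:finite}(b) depends on the existence of denting points.

\begin{question}
Suppose that $FBL[E]$ has the Daugavet property and that $E$ contains no isomorphic copy of $\ell_1$. Must $E$ be isometric to some $\ell_1^n$?
\end{question}

\end{document}
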